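# A short proof of the approximate controllability of generalized KdV solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz proved that a bilinear control of size $\varepsilon$ can steer a subcritical gKdV soliton to any positive speed in time $\varepsilon^{-1-\delta_0}$, with $H^1$ error $O(\sqrt\varepsilon)$. We give a short proof that uses no corrector, modulation equations or virial estimate. Its only outside inputs are Weinstein's coercivity inequality and the local Cauchy theory. The proof also yields a compactly supported control and an error smaller than any power of $\varepsilon$.

## 1. Introduction

Let $p\in\{2,3,4\}$. We study the equation

$$u_t+(u_{xx}+u^p)_x=a(t,x)\,u,\qquad x\in\mathbb R, \tag{1}$$

where $u$ and the control $a$ are real. For $a=0$ it has the solitons $Q_c(x-ct)$, $c>0$, where

$$Q_c(y)=c^{\frac1{p-1}}Q(\sqrt c\,y),\qquad Q(y)=\Big(\frac{p+1}{2\cosh^2(\frac{p-1}2y)}\Big)^{\frac1{p-1}},\qquad Q_c''-cQ_c+Q_c^p=0 .$$

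### Known results

**Theorem A** (Muñoz [9, Theorem 1.2]). *Fix a small $\delta_0>0$ and $c_f>0$, $c_f\ne1$. For $0<\varepsilon<\varepsilon_0(\delta_0,c_f)$ there are a time $T\sim\varepsilon^{-1-\delta_0}$, a smooth control $a$ with $\sup_t\|a(t)\|_{L^2\cap L^\infty}\lesssim\varepsilon$, and a smooth function $\rho$ on $[0,T]$, such that the unique solution $u\in C([0,T];H^1)$ of (1) with $u(0)=Q$ satisfies*

$$\|u(T)-Q_{c_f}(\cdot-\rho(T))\|_{H^1}+|\rho'(T)-c_f|\lesssim\sqrt\varepsilon .$$

The control in [9] creates a long dispersive tail behind the soliton. The proof describes this tail by a corrector that is not in $L^2$, truncates the corrector, and derives modulation equations. It then combines a Lyapunov functional with a Martel–Merle virial estimate, and finally analyses the ODE for the soliton parameters.

To my knowledge this is the only previous proof. In 2026, Buffe, Duca and Parada [2] described [9] as the only work before theirs on bilinear control of KdV type. Their own results concern a linear equation on the torus. Related work treats KdV solitons in slowly varying media [4, 5] and under spatially constant multiplicative forcing [12]. These results do not give Theorem A.

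### What is new

The main contribution is a much simpler proof. It establishes the following stronger statement.

**Theorem 1.** *Let $\sigma:[0,1]\to(0,\infty)$ be Lipschitz, with $\sigma(0)=1$ and $\sigma(1)=c_f$. There are $C,L_*\ge1$, depending only on $p$ and $\sigma$, with the following property. For every $T>0$ and $L\ge L_*$ there exist*

$$a\in C_c^\infty((0,T)\times\mathbb R),\qquad c,\rho\in C^\infty([0,T]),\qquad c(T)=c_f,\quad\rho(0)=0,$$

*such that (1) has a unique solution $u\in C([0,T];H^1)$ with $u(0)=Q$, and for all $t\in[0,T]$,*

$$\|a(t)\|_{L^\infty}\le \frac{CL}T,\qquad \|a(t)\|_{L^2}\le \frac{CL^{3/2}}T,\qquad \operatorname{supp}a(t)\subset\{|x-\rho(t)|\le CL\}, \tag{2}$$

$$\|u(t)-Q_{c(t)}(\cdot-\rho(t))\|_{H^1}\le Ce^{-L},\qquad |\rho'(t)-c(t)|\le C\Big(1+\frac LT\Big)e^{-L},\qquad \Big|c(t)-\sigma\Big(\frac tT\Big)\Big|\le \frac CT. \tag{3}$$

**Proof of Theorem A.** Take $\sigma$ affine, $T=\varepsilon^{-1-\delta_0}$ and $L=\varepsilon^{-\delta_0/2}$. For $\varepsilon<\varepsilon_0(\delta_0,c_f)$, Theorem 1 gives

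$$\sup_t\big(\|a(t)\|_{L^2}+\|a(t)\|_{L^\infty}\big)\le C\varepsilon^{1+\delta_0/4}\le\varepsilon,$$

$$\|u(T)-Q_{c_f}(\cdot-\rho(T))\|_{H^1}+|\rho'(T)-c_f|\le C\exp(-\varepsilon^{-\delta_0/2})\le\sqrt\varepsilon .\qquad\square$$

Theorem 1 also settles two points raised in [9, §1.1]. The control can be compactly supported, and any control time is possible if large controls are allowed.

### The idea

If $\dot\xi=c$, then $R=Q_{c(t)}(x-\xi(t))$ solves (1) *exactly* for the control $a=\dot c\,b_c(x-\xi)$, where

$$b_c(y)=\frac{\partial_cQ_c(y)}{Q_c(y)}=\frac1{(p-1)c}-\frac y{2\sqrt c}\tanh\Big(\frac{p-1}2\sqrt c\,y\Big). \tag{4}$$

This control grows linearly in space, so we cut it off at a distance of order $\lambda$ from the soliton. The resulting error is $O(e^{-\lambda})$.

We change the speed in short steps of size at most $h$, and recentre the control on the solution after each step. A functional of the mass and energy shows that one step turns an error $e^{-\lambda}$ into at most $e^{-(1-Bh)\lambda}$, for a constant $B$. After $O(1/h)$ steps the exponent has lost only a constant factor.

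Several ingredients have precedents. Reading the control off a prescribed trajectory is the principle of transitionless driving [1], and moving along a family of equilibria is the quasi-static method of [3]. Muñoz [9, §1.1] remarks that control in time $O(1)$ formally requires a linearly growing potential. The functional is a standard penalized form of Weinstein's [11]; compare [7]. Matching the cutoff to the current error is in the spirit of Yudovich's argument [13].

## 2. The mass–energy functional

We write $\|\cdot\|$ for the $H^1$ norm, and $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Put $H^\infty=\bigcap_kH^k$. All speeds lie in the compact interval $J=\sigma([0,1])=[c_-,c_+]$. In Sections 2–4, constants depend only on $p$ and $\sigma$.

Set $Q_{c,\xi}=Q_c(\cdot-\xi)$, so that $\|Q_{c,\xi+s}-Q_{c,\xi}\|\le C|s|$. Define

$$M(u)=\frac12\int u^2,\qquad S_c(u)=\int\Big(\frac{u_x^2}2-\frac{u^{p+1}}{p+1}\Big)+cM(u),\qquad S_c'(u)=-u_{xx}+cu-u^p .$$

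For $R=Q_{c,\xi}$, put $\Lambda R=\partial_cQ_{c,\xi}$ and $\mathcal H=-\partial_x^2+c-pR^{p-1}$. The soliton equation and its derivative in $c$ read

$$S_c'(R)=0,\qquad \mathcal H\Lambda R=-R. \tag{5}$$

We use two classical facts. The proof in [9] also relies on coercivity and on the local Cauchy theory.

**Coercivity** (Weinstein [10, proof of Proposition 2.9]; stated in this form in [8, proof of Lemma 4]). *There is $\mu>0$ such that $\langle\mathcal Hz,z\rangle\ge\mu\|z\|^2$ for all $z\in H^1$ with $\langle z,R\rangle=\langle z,R_x\rangle=0$.*

The references take $c=1$. Scaling gives one $\mu$ for all $c\in J$.

**Local existence.** *Let $a$ be smooth and compactly supported on $[t_0,t_1]\times\mathbb R$, and let $u(t_0)\in H^\infty$. Then (1) has a local solution, smooth in $t$ with values in $H^\infty$. It is unique in $C_tH^1$, and it continues as long as $\|u(t)\|$ stays bounded.*

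This is the Kenig–Ponce–Vega theory [6]. The appendix checks that the term $au$ does not affect it.

Suppose now only that $\langle z,R_x\rangle=0$. Write $z=z^\perp+\alpha R$ with $\alpha=\langle z,R\rangle/\|R\|_2^2$. Coercivity applies to $z^\perp$, so

$$\langle\mathcal Hz,z\rangle\ge\mu\|z^\perp\|^2-C|\alpha|\,\|z^\perp\|-C\alpha^2\ge\tfrac\mu4\|z\|^2-C'\alpha^2.$$

Hence we can fix $K>0$ such that

$$\tfrac12\langle\mathcal Hz,z\rangle+K\langle z,R\rangle^2\ge\tfrac\mu8\|z\|^2\qquad\text{whenever }\langle z,R_x\rangle=0. \tag{6}$$

Our functional is

$$W_c(u)=S_c(u)-S_c(Q_c)+K\big(M(u)-M(Q_c)\big)^2 .$$

It does not involve the position $\xi$, so recentring does not change its value. Using (5) and $H^1\subset L^\infty$, we get for $\|z\|\le1$

$$W_c(R+z)=\tfrac12\langle\mathcal Hz,z\rangle+K\langle z,R\rangle^2+O\big(\|z\|\,\|z\|_2^2\big). \tag{7}$$

**Lemma 2 (recentring).** *There are $d_0,A>0$ such that, if $d=\|u-Q_{c,\xi}\|\le d_0$, then for some $s$ with $|s|\le Cd$,*

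$$\|u-Q_{c,\xi+s}\|^2\le A^2\,W_c(u).$$

*Proof.* We have

$$\langle u,\partial_xQ_{c,\xi+s}\rangle=\langle Q_c(\cdot+s),Q_c'\rangle+O(d)=s\|Q_c'\|_2^2+O(s^2+d).$$

If $d_0$ is small, the intermediate value theorem gives a zero $s$ with $|s|\le Cd$. Let $R=Q_{c,\xi+s}$ and $z=u-R$. Then $\langle z,R_x\rangle=0$ and $\|z\|\le Cd$. By (6) and (7), for small $d_0$,

$$W_c(u)\ge\tfrac\mu8\|z\|^2-C\|z\|^3\ge\tfrac\mu{16}\|z\|^2.\qquad\square$$

## 3. One step

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(y)=1$ for $|y|\le2/\sqrt{c_-}$.

**Lemma 3.** *There are $B,L_*\ge1$ with the following property. Let $\lambda\ge L_*$, and let $I=[t_0,t_1]$ have length at most $1$. Let $c:I\to J$ and $\xi:I\to\mathbb R$ be smooth, with $\dot\xi=c$ and $\int_I|\dot c|\le h\le1/\lambda$. Put*

$$R(t)=Q_{c(t),\xi(t)},\qquad a(t,x)=\dot c(t)\,\chi(y/\lambda)\,b_{c(t)}(y),\qquad y=x-\xi(t). \tag{8}$$

*Suppose that $u(t_0)\in H^\infty$ satisfies*

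$$W_{c(t_0)}(u(t_0))\le e^{-2\lambda},\qquad \|u(t_0)-R(t_0)\|\le Ae^{-\lambda}.$$

*Then the solution of (1) exists on $I$, and*

$$\sup_I\|u-R\|\le Ce^{-\lambda},\qquad W_{c(t_1)}(u(t_1))\le e^{-2(1-Bh)\lambda}.$$

*Proof.* Put

$$z=u-R,\qquad D=\|z\|+e^{-\lambda},\qquad W(t)=W_{c(t)}(u(t)).$$

For large $L_*$ we have $\|z(t_0)\|\le\frac12$. We work on the maximal subinterval of $I$, starting at $t_0$, on which $u$ exists and $\|z\|\le1$.

*Step 1: the forcing.* By (4), $|b_c(y)|\le C(1+|y|)$ and $|\partial_yb_c|\le C$. Therefore

$$\|a(t)\|_{W^{1,\infty}}\le C\lambda|\dot c|. \tag{9}$$

Also $|\Lambda R|+|\partial_x\Lambda R|\le Ce^{-\sqrt{c_-}|y|/2}$, which gives $\|(1-\chi(y/\lambda))\Lambda R\|\le Ce^{-\lambda}$. Since $b_cR=\Lambda R$, we obtain

$$f:=au-\dot c\,\Lambda R=az-\dot c\,\big(1-\chi(y/\lambda)\big)\Lambda R,\qquad \|f\|\le C\lambda|\dot c|\,D. \tag{10}$$

*Step 2: the variation of $W$.* Let $m=M(u)-M(R)=\langle z,R\rangle+\frac12\|z\|_2^2$. The uncontrolled equation conserves mass and energy, so along (1),

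$$\frac d{dt}M(u)=\langle u,au\rangle,\qquad \frac d{dt}S_c(u)=\langle S_c'(u),au\rangle+\dot c\,M(u).$$

Moreover $\frac d{dt}M(R)=\dot c\langle R,\Lambda R\rangle$, and (5) gives $\frac d{dt}S_c(R)=\dot c\,M(R)$. Substituting $au=\dot c\,\Lambda R+f$, we find

$$\dot W=\dot c\,\big[\langle S_c'(u),\Lambda R\rangle+m\big]+\langle S_c'(u),f\rangle+2Km\dot m,\qquad \dot m=\dot c\,\langle z,\Lambda R\rangle+\langle u,f\rangle .$$

Now $\|S_c'(u)-\mathcal Hz\|_2\le C\|z\|^2$, and $\langle\mathcal Hz,\Lambda R\rangle=-\langle z,R\rangle$ by (5). So the terms linear in $z$ cancel in the bracket, and the bracket is $O(\|z\|^2)$.

For the other terms, $|\langle S_c'(u),f\rangle|\le C\|z\|\,\|f\|$ and $|m|\le C\|z\|$, while (10) gives $|\dot m|\le C\lambda|\dot c|D$. Altogether,

$$|\dot W|\le C\lambda|\dot c|\,D^2. \tag{11}$$

*Step 3: a rough bound on $D$.* Since $R_t+(R_{xx}+R^p)_x=\dot c\,\Lambda R$, we have

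$$z_t+\big(z_{xx}+(R+z)^p-R^p\big)_x=f.$$

The binomial formula and integration by parts give

$$\int\big((R+z)^p-R^p\big)z_x=-\sum_{k=1}^{p-1}\frac1{k+1}\binom pk\int(R^{p-k})_x\,z^{k+1}=O(\|z\|_2^2). \tag{12}$$

Hence

$$\frac d{dt}\|z\|_2^2\le C\|z\|_2^2+2\langle f,z\rangle\le C(1+\lambda|\dot c|)D^2.$$

By (7), $W=\frac12\|z_x\|_2^2+O(\|z\|_2^2)$. So for a large constant $K_1$, the quantity

$$G=W+K_1\|z\|_2^2+e^{-2\lambda}$$

satisfies $C^{-1}D^2\le G\le CD^2$. With (11) this gives $\dot G\le C(1+\lambda|\dot c|)G$. Since $\int_I(1+\lambda|\dot c|)\le2$, Gronwall's lemma yields

$$D(t)\le CD(t_0)\le C(A+1)e^{-\lambda}. \tag{13}$$

For large $L_*$ the right side is at most $\frac12$. By continuity and the continuation criterion, $u$ exists and (13) holds on all of $I$.

*Step 4: conclusion.* Insert (13) into (11) and integrate over $I$. For some constant $B\ge1$,

$$W(t_1)\le(1+2Bh\lambda)\,e^{-2\lambda}\le e^{-2(1-Bh)\lambda}.\qquad\square$$

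## 4. Proof of Theorem 1

**Parameters.** Let $\ell\ge1$ be a Lipschitz constant for $\sigma$, and set

$$\Gamma=e^{2B\ell},\qquad N=\lceil T+\ell\,\Gamma L\rceil,\qquad \tau=\frac TN,\qquad h=\frac\ell N,\qquad \lambda_n=(1-Bh)^{n-N}L .$$

Then $\tau\le1$, $h\le1/(\Gamma L)$ and $Bh\le B/\Gamma\le\frac12$. Since $1-x\ge e^{-2x}$ on $[0,\frac12]$, we have for $0\le n\le N$

$$L\le\lambda_n\le\Gamma L\le1/h,\qquad \lambda_{n+1}=(1-Bh)\lambda_n. \tag{14}$$

Let $t_n=n\tau$, $I_n=[t_n,t_{n+1}]$ and $c_n=\sigma(n/N)$. Fix a smooth nondecreasing function $\theta$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Put $\theta_n(t)=\theta((t-t_n)/\tau)$ and

$$c(t)=c_n+(c_{n+1}-c_n)\,\theta_n(t),\qquad t\in I_n .$$

Then $c:[0,T]\to J$ is smooth, it is constant near each $t_n$, and $c(T)=c_f$. Furthermore,

$$\int_{I_n}|\dot c|\le h,\qquad |\dot c|\le\frac{Ch}\tau=\frac{C\ell}T,\qquad |c(t)-\sigma(t/T)|\le2h\le\frac{2\ell}T. \tag{15}$$

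**Induction.** We construct the control on $[0,t_n]$ and a point $x_n$ such that $u(t_n)\in H^\infty$ and

$$W_{c_n}(u(t_n))\le e^{-2\lambda_n},\qquad \|u(t_n)-Q_{c_n,x_n}\|\le Ae^{-\lambda_n}. \tag{16}$$

For $n=0$, take $x_0=0$. Both left sides vanish because $u(0)=Q$.

Assume (16) for some $n<N$. On $I_n$, define $a$ by (8), with $\lambda=\lambda_n$ and with $\xi$ equal to

$$\xi_n(t)=x_n+\int_{t_n}^tc.$$

By (14) and (15), Lemma 3 applies. It extends $u$ to $I_n$ and gives

$$\sup_{t\in I_n}\|u(t)-Q_{c(t),\xi_n(t)}\|\le Ce^{-L},\qquad W_{c_{n+1}}(u(t_{n+1}))\le e^{-2\lambda_{n+1}}. \tag{17}$$

Here $C$ is the constant of Lemma 3, so it does not depend on $n$. We may assume $Ce^{-L_*}\le d_0$. Lemma 2 then provides a point

$$x_{n+1}=\xi_n(t_{n+1})+s_n,\qquad |s_n|\le Ce^{-L},$$

for which (16) holds at $n+1$.

**The control.** Since $\dot c$ vanishes near every $t_n$, so does $a$. The pieces therefore form one function $a\in C_c^\infty((0,T)\times\mathbb R)$, and $u$ is the unique solution of (1) for this control with $u(0)=Q$.

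By (9), (14) and (15), $|a|\le CL/T$. For $t\in I_n$, the function $a(t)$ is supported in $\{|x-\xi_n(t)|\le CL\}$. Hence $\|a(t)\|_2\le CL^{3/2}/T$.

**The position.** Define

$$\rho(t)=\xi_n(t)+s_n\theta_n(t),\qquad t\in I_n .$$

Near $t_n$, on either side, $\rho(t)=x_n+c_n(t-t_n)$. Thus $\rho$ is smooth and $\rho(0)=0$. On $I_n$,

$$|\rho-\xi_n|\le Ce^{-L},\qquad |\rho'-c|\le\frac{Ce^{-L}}\tau\le C\Big(1+\frac LT\Big)e^{-L}.$$

Together with (15), (17) and the bounds on $a$, this proves (2) and (3). $\square$

## 5. Consequences

1. **Position.** In the proof of Theorem A we may choose $\sigma$ with $\int_0^1\sigma=c_f$. Integrating the last two bounds in (3) then gives $|\rho(T)-c_fT|\le C$. The bound stated in [9] is $O(\varepsilon^{-1/2-\delta_0})$.

2. **Nearly optimal time.** Taking $L=\log(1/\varepsilon)$ and $T=\varepsilon^{-1}L^{3/2}$ makes both the control and the error $O(\varepsilon)$. For $c_f\neq1$ this time is optimal up to the logarithmic factor. Indeed $|\frac d{dt}\log M(u)|\le2\|a(t)\|_{L^\infty}$ and $M(Q_{c_f})\ne M(Q)$, which forces $T\gtrsim\varepsilon^{-1}$.

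3. **Approximate null controllability.** As in [9], given $\delta>0$, first choose $c_f$ with $\|Q_{c_f}\|\le\delta/2$. Then take $\varepsilon<\min\{\varepsilon_0(\delta_0,c_f),\delta^2/4\}$. This gives $\|u(T)\|\le\delta$ at time $T=\varepsilon^{-1-\delta_0}$, with a control of size at most $\delta^2$. As in Theorem A, the threshold $\varepsilon_0$ depends on $c_f$. No uniformity as $c_f\to0$ is asserted, and hence no rate for $T$ in terms of $\delta$ alone.

## Appendix. Local existence with the term $au$

Take $t_0=0$ and let $V(t)=e^{-t\partial_x^3}$. For $0<\tau\le1$, let $X$ be the space of $u\in C([0,\tau];H^1)$ with finite norm

$$\|u\|_X=\|u\|_{L^\infty_tH^1_x}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u\|_{L^2_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}.$$

The smoothing, maximal function and Strichartz estimates of [6] give $\|V(\cdot)g\|_X\le C\|g\|$. By Minkowski's inequality, the Duhamel operator is then bounded from $L^1_tH^1_x$ to $X$.

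*Existence.* Hölder's inequality gives

$$\|vw_{xx}\|_{L^2_{t,x}}\le\|v\|_{L^2_xL^\infty_t}\|w_{xx}\|_{L^\infty_xL^2_t},\qquad \|v_xw_x\|_{L^2_{t,x}}\le\|v_x\|_{L^4_tL^\infty_x}\|w_x\|_{L^\infty_tL^2_x}.$$

Bounding the remaining factors in $L^\infty$, we get

$$\|(u_1\cdots u_p)_x\|_{L^1_tH^1_x}\le C\tau^{1/2}\prod_{i=1}^p\|u_i\|_X,\qquad \|au\|_{L^1_tH^1_x}\le C\tau\|a\|_{C_tW^{1,\infty}_x}\|u\|_X .$$

So the Duhamel map for (1) is a contraction on a ball of $X$, for $\tau$ depending only on bounds for $\|u(0)\|$ and $\|a\|_{C_tW^{1,\infty}_x}$. This gives existence and the continuation criterion.

*Smoothness.* The Duhamel map is polynomial in $(u,u(0),a)$, so its fixed point depends smoothly on $(u(0),a)\in H^1\times C_tW^{1,\infty}_x$. For our data, the translate of $(u(0),a)$ by $s$ in space depends smoothly on $s$. Hence $s\mapsto u(\cdot,\cdot+s)\in X$ is smooth, and so $u\in C_tH^k$ for every $k$. The equation then gives smoothness in $t$.

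*Uniqueness.* Let $u+z\in C_tH^1$ be another solution with the same datum. Then $z_t+z_{xxx}=F$, where $F=az-((u+z)^p-u^p)_x\in C_tL^2$. Since $V$ is unitary on $L^2$, we have $\frac d{dt}\|z\|_2^2=2\langle F,z\rangle$. By (12) with $u$ in place of $R$, this is at most $C\|z\|_2^2$, with $C$ depending on $a$ and the two solutions. Thus $z=0$. $\square$
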